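\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\slk}{\mathbf{sl}}

\begin{document}

\title{The braid index of a power of a braid, from $\mathbb{Z}_{k}$-equivariant link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$-strand braid $\beta$ and every $k\ge n$, the closure of $\beta^{k}$ has braid index $n$ and is a transverse link of maximal self-linking number. The bound on $k$ is optimal for every $n$. The closure of $\beta^{k}$ is the lift of the closure of $\beta$ to a cyclic branched cover. We let the deck group act on the extreme part of its triply graded homology, and show by a localization formula that the trace of this action is nonzero. As a consequence, we determine the crossing number of every such power of a homogeneous braid.
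\end{abstract}

\maketitle

\section{Introduction}

In \cite{Morton} and \cite{FW}, Morton, Franks and Williams bounded the braid index of a link from below in terms of its HOMFLY polynomial. They showed that a braid has the fewest possible strands for its closure whenever two extreme coefficients of that polynomial are nonzero. Khovanov and Rozansky \cite{KR} later categorified the polynomial, and Khovanov \cite{Kh} described their theory using Soergel bimodules. Each extreme coefficient then becomes the Euler characteristic of a homology group, and it is enough for these groups to be nonzero. For a general braid, however, it is hard to tell whether they are.

In \cite{Kang}, Kang dealt with a similar difficulty in Heegaard Floer theory. The contact class of the branched double cover of a transverse knot often vanishes. He took the deck transformation into account and obtained a class in the equivariant Floer cohomology of Hendricks, Lipshitz and Sarkar \cite{HLS}. Localization identifies this class with the contact class of the quotient, so it never vanishes, and its degree then gives an inequality of Bennequin type.

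In this paper, we use this idea to answer the following question: \emph{for which $k$ does the $k$th power of every $n$-strand braid realize the braid index of its closure?} The closure of $\beta^{k}$ is the lift of the closure of $\beta$ to the $k$-fold cover of $S^{3}$ branched along the braid axis. In place of the contact class we take the extreme part of triply graded homology, which is likewise killed by negative stabilization. We let the deck group act on it, and we prove that the trace of a generator depends only on the quotient braid. Evaluated at a primitive $k$th root of unity, the trace depends only on the permutation of $\beta$, and it is visibly nonzero. Since we use a trace formula where \cite{Kang} uses Borel cohomology, the order of the group need not be prime.

Our main result is the following. We write $\hat{\beta}$ for the closure of a braid $\beta\in\Br_{n}$ and $e(\beta)$ for its exponent sum.

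\begin{thm}\label{thm:main}
Let $\beta\in\Br_{n}$, and let $k$ be an integer which is at least the length of the longest cycle of the permutation of $\beta$. In particular, any $k\ge n$ is allowed. Let $L$ be the closure of $\beta^{k}$. Then the braid index of $L$ is $n$, and the maximal self-linking number of a transverse representative of $L$ is $k\,e(\beta)-n$.
\end{thm}

For $1\le k<n$, the closure of $(\sigma_{1}\cdots\sigma_{n-1})^{k}$ is the torus link $T(n,k)$, which is also a closed $k$-strand braid. So the answer to the question is: exactly when $k\ge n$.

The theorem also determines some crossing numbers. Recall that a braid word is homogeneous if every generator $\sigma_{i}$ occurs in it, and always with the same sign.

\begin{thm}\label{thm:crossing}
Let $\beta\in\Br_{n}$ and $k\ge n$, and let $L$ be the closure of $\beta^{k}$.
\begin{enumerate}
\item If $\beta$ is given by a homogeneous word of length $c$, then the crossing number of $L$ is $kc$.
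\item If $L$ is a knot, then its crossing number is at least $k(n-1)$, with equality for the torus knot $T(n,k)$.
\end{enumerate}
\end{thm}

We do not know of a problem list which records the question above, but several partial answers are available. Positive braids containing a full twist realize the braid index \cite{FW}, and so do reduced alternating braids \cite{Murasugi}. Confirming a conjecture of Malyutin and Netsvetaev, Feller and Hubbard \cite{FH} proved that an $n$-strand braid realizes the braid index if its fractional Dehn twist coefficient satisfies $|\omega|>n-1$. The function $\omega$ is homogeneous, and its nonzero values have absolute value at least $1/n$ \cite{Malyutin}. Their theorem therefore covers all $k>n(n-1)$ when $\omega(\beta)\neq0$, and no $k$ when $\omega(\beta)=0$. In another direction, Przytycki \cite{Przytycki}, Traczyk \cite{Traczyk} and Yokota \cite{Yokota} found congruences for the HOMFLY polynomial of a periodic link. When $k$ has a prime factor which is large compared with $n$, our conclusion can be extracted from congruences of this kind, and we claim no novelty in that case. They are tied to one prime at a time, and we do not see how they could reach a pair such as $(n,k)=(5,6)$. What is new here is a statement for all braids and all exponents, with the optimal threshold.

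Some ingredients of the proof have close predecessors. Cyclic group actions on the Khovanov and $\mathfrak{sl}_{N}$ homology of periodic links were studied in \cite{Politarczyk,SZ,BPY}, where the fixed part is related to the quotient link in the solid torus. The action on the Hochschild homology of a tensor power of a bimodule was used by Lipshitz and Treumann \cite{LT}. Comparing a cyclic action with a generating function at a root of unity is the theme of cyclic sieving \cite{RSW}. No result from these papers, or from Floer theory, is needed below.

\section{Closed braids as transverse links}

A closed braid is naturally a transverse link in $(S^{3},\xi_{std})$. Bennequin \cite{Bennequin} proved that every transverse link is transversely isotopic to a closed braid, and that the self-linking number of the closure of $\gamma\in\Br_{n}$ is
\[
\slk(\gamma)=e(\gamma)-n.
\]
This number is unchanged by conjugation and by the positive stabilization $\gamma\mapsto\gamma\sigma_{n}$. It drops by $2$ under the negative stabilization $\gamma\mapsto\gamma\sigma_{n}^{-1}$.

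\begin{defn}
A braid $\gamma$ is \emph{maximal} if $\slk(\gamma)\ge\slk(\gamma')$ for every braid $\gamma'$ whose closure is isotopic to $\hat{\gamma}$ as an oriented link.
\end{defn}

By Bennequin's theorem, $\gamma$ is maximal exactly when $\hat{\gamma}$ has the largest self-linking number among the transverse links of its topological type. Let $\gamma\mapsto\gamma^{*}$ be the automorphism of $\Br_{n}$ which inverts each $\sigma_{i}$. The closure of $\gamma^{*}$ is the mirror image of $\hat{\gamma}$.

\begin{lem}\label{lem:mirror}
If $\gamma\in\Br_{n}$ and $\gamma^{*}$ are both maximal, then $\hat{\gamma}$ has braid index $n$.
\end{lem}

\begin{proof}
If $\delta\in\Br_{m}$ has the same closure as $\gamma$, then
\[
-2m=\slk(\delta)+\slk(\delta^{*})\le\slk(\gamma)+\slk(\gamma^{*})=-2n.\qedhere
\]
\end{proof}

If a set of strands of $\gamma$ is preserved by its permutation, then erasing the other strands gives a braid, which we call a sub-braid of $\gamma$.

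\begin{lem}\label{lem:sub}
Suppose that the strands of $\gamma$ are partitioned into sub-braids $\gamma_{1},\dots,\gamma_{r}$. If each $\gamma_{i}$ is maximal, then so is $\gamma$.
\end{lem}

\begin{proof}
Let $L_{i}=\hat{\gamma}_{i}\subset\hat{\gamma}$, and let $\delta$ be another braid with the same closure. An isotopy between the closures partitions $\delta$ into sub-braids $\delta_{i}$ with closures $L_{i}$. The crossings between $L_{i}$ and $L_{j}$ contribute twice their linking number to the exponent sum. Hence
\[
\slk(\delta)=\sum_{i}\slk(\delta_{i})+2\sum_{i<j}\mathrm{lk}(L_{i},L_{j})
\le\sum_{i}\slk(\gamma_{i})+2\sum_{i<j}\mathrm{lk}(L_{i},L_{j})=\slk(\gamma).\qedhere
\]
\end{proof}

\section{Triply graded homology of a closed braid}

This section collects the facts about Soergel bimodules which we need.

\subsection*{Soergel bimodules and the Hecke algebra}

Let $R=\Q[x_{1},\dots,x_{n}]$, graded by $\deg x_{i}=1$, with its usual action of $S_{n}$. We call this grading the internal grading. For a graded module $M$, we write $q^{a}M$ for $M$ with its degrees raised by $a$, and $\Hilb(M)$ for its Hilbert series in $q$. Put
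\[
B_{i}=R\otimes_{R^{s_{i}}}R,\qquad s_{i}=(i,i+1).
\]
A Soergel bimodule is a direct summand of a finite direct sum of shifts of tensor products over $R$ of the $B_{i}$. The empty tensor product is $R$. For a composition $\mu=(\mu_{1},\dots,\mu_{r})$ of $n$, let $S_{\mu}=S_{\mu_{1}}\times\dots\times S_{\mu_{r}}\subset S_{n}$, and put
\[
B_{\mu}=R\otimes_{R^{S_{\mu}}}R.
\]

The Hecke algebra $\mathcal{H}$ is the $\Z[q^{\pm1}]$-algebra generated by $T_{1},\dots,T_{n-1}$, subject to the braid relations and $(T_{i}-q)(T_{i}+1)=0$. It is free, with the standard basis $\{T_{w}\}_{w\in S_{n}}$. Setting $q=1$ gives a ring homomorphism $\mathcal{H}\to\Z[S_{n}]$, which we write as $h\mapsto\bar{h}$.

\begin{thm}[Soergel \cite{Soergel}]\label{thm:soergel}
The split Grothendieck ring of Soergel bimodules is isomorphic to $\mathcal{H}$, with $[qM]=q[M]$ and $[B_{i}]=1+T_{i}$. Each $B_{\mu}$ is a Soergel bimodule, and its class is
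\[
X_{\mu}=\sum_{w\in S_{\mu}}T_{w}.
\]
\end{thm}

\subsection*{Rouquier complexes and Hochschild homology}

Define cochain complexes of bimodules
\[
F(\sigma_{i})=\bigl[\,R\to q^{-1}B_{i}\,\bigr],\qquad F(\sigma_{i}^{-1})=\bigl[\,B_{i}\to R\,\bigr],
\]
with $R$ in cohomological degree $0$ in both cases. The first differential sends $1$ to $(x_{i}-x_{i+1})\otimes1+1\otimes(x_{i}-x_{i+1})$, and the second is multiplication. For a braid word $\gamma$, let $F(\gamma)$ be the tensor product over $R$ of the complexes of its letters. Write
\[
[F(\gamma)]=\sum_{i}(-1)^{i}[F(\gamma)^{i}]\in\mathcal{H}.
\]
At $q=1$, both $[F(\sigma_{i})]$ and $[F(\sigma_{i}^{-1})]$ become $-s_{i}$. So, if $\pi(\gamma)\in S_{n}$ is the permutation of $\gamma$, then
\begin{equation}\label{eq:perm}
\overline{[F(\gamma)]}=(-1)^{e(\gamma)}\pi(\gamma).
\end{equation}

Apply the Hochschild homology functor $\HH_{j}(R;-)$ to each term of $F(\gamma)$, and let $H_{j}(\gamma)$ be the total cohomology of the resulting complex. Thus $H_{j}(\gamma)=0$ for $j<0$. We need the behavior of these groups under Markov moves.

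\begin{thm}[Khovanov--Rozansky \cite{KR}, Khovanov \cite{Kh}; see also \cite{Rouquier}]\label{thm:markov}
Up to isomorphism of vector spaces, $H_{j}(\gamma)$ depends only on the conjugacy class of $\gamma\in\Br_{n}$. Moreover,
\[
H_{j}(\gamma\sigma_{n})\cong H_{j}(\gamma),\qquad H_{j}(\gamma\sigma_{n}^{-1})\cong H_{j-1}(\gamma).
\]
\end{thm}

\begin{rem*}
These isomorphisms shift the internal and cohomological gradings, which will not matter. The paper \cite{Kh} uses the subring of $R$ generated by the differences $x_{i}-x_{i+1}$. Our groups are obtained from those by tensoring with $\HH_{*}(\Q[x])$, and this does not affect the statement.

The directions of the shifts can be checked on two strands, where $\HH_{0}(R;B_{1})=R$. For $\sigma_{1}^{-1}$ the differential on $\HH_{0}$ is an isomorphism, so $H_{0}(\sigma_{1}^{-1})=0$. For $\sigma_{1}$ it is multiplication by $2(x_{1}-x_{2})$, so $H_{0}(\sigma_{1})\cong\Q[x]$.
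\end{rem*}

The next statement is the well-known homological form of the Morton--Franks--Williams inequality.

\begin{prop}\label{prop:mfw}
If $H_{0}(\gamma)\neq0$, then $\gamma$ is maximal.
\end{prop}

\begin{proof}
By Theorem \ref{thm:markov} and Markov's theorem, the vector space $H_{j}(\gamma)$ depends only on the oriented link $\hat{\gamma}$ and on the integer $\slk(\gamma)+2j$. So if $\delta$ has the same closure as $\gamma$, then $H_{j}(\delta)\cong H_{0}(\gamma)\neq0$ for $j=\frac{1}{2}(\slk(\gamma)-\slk(\delta))$. This forces $j\ge0$.
\end{proof}

\section{The deck transformation and its trace}

Fix an integer $k\ge1$. The closure of $\beta^{k}$ is preserved by the rotation through $2\pi/k$ about the braid axis, and its quotient is $\hat{\beta}$. We now realize this rotation on the complex which computes $H_{0}(\beta^{k})$.

For graded bimodules $M_{1},\dots,M_{k}$, let $\langle M_{1},\dots,M_{k}\rangle$ be the quotient of $M_{1}\otimes_{\Q}\dots\otimes_{\Q}M_{k}$ obtained by identifying the right action of $R$ on $M_{i}$ with the left action on $M_{i+1}$, for every $i\in\Z_{k}$. Since $\HH_{0}$ identifies the two actions on a bimodule, we have
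\[
\langle M_{1},\dots,M_{k}\rangle=\HH_{0}(R;M_{1}\otimes_{R}\dots\otimes_{R}M_{k}).
\]
If the $M_{i}$ are Soergel bimodules, then this space is finite-dimensional in each internal degree, and zero in sufficiently negative degrees. So a degree-preserving endomorphism $g$ has a graded trace
\[
\operatorname{tr}_{q}(g)=\sum_{d}\operatorname{tr}(g\text{ in internal degree }d)\,q^{d}\in\Q((q)).
\]

\begin{defn}
For a Soergel bimodule $M$, let $Z_{k}(M)=\langle M,\dots,M\rangle$, with $k$ entries. Let $\rho$ be the automorphism of $Z_{k}(M)$ given by
\[
\rho(m_{1}\otimes\dots\otimes m_{k})=m_{k}\otimes m_{1}\otimes\dots\otimes m_{k-1}.
\]
We define $t_{k}(M)=\operatorname{tr}_{q}(\rho)$.
\end{defn}

The functor $Z_{k}$ is not additive for $k>1$, but $t_{k}$ is, because only the summands fixed by the rotation contribute to a trace.

\begin{lem}\label{lem:trace}
For Soergel bimodules $M$ and $N$, we have
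\begin{enumerate}
\item $t_{k}(M\oplus N)=t_{k}(M)+t_{k}(N)$;
\item $t_{k}(q^{a}M)=q^{ka}t_{k}(M)$;
\item $t_{k}(M\otimes_{R}N)=t_{k}(N\otimes_{R}M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $Z_{k}(M\oplus N)$ is a direct sum of $2^{k}$ spaces, indexed by the words of length $k$ in the letters $M$ and $N$. The map $\rho$ permutes these summands by rotating the words. Only the two constant words are fixed, which gives (1). Statement (2) holds because each of the $k$ factors is shifted by $a$.

For (3), note that
\[
Z_{k}(M\otimes_{R}N)=\langle M,N,\dots,M,N\rangle,
\]
with $2k$ entries, and that $\rho$ is the rotation by two places. The rotation by one place is an isomorphism from this space to $Z_{k}(N\otimes_{R}M)$, and it commutes with the rotation by two places.
\end{proof}

By Theorem \ref{thm:soergel} and Lemma \ref{lem:trace}, we get an additive map $t_{k}:\mathcal{H}\to\Q((q))$ which satisfies
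\begin{equation}\label{eq:semilinear}
t_{k}(f(q)h)=f(q^{k})\,t_{k}(h),\qquad t_{k}(hh')=t_{k}(h'h)
\end{equation}
for all $f\in\Z[q^{\pm1}]$ and $h,h'\in\mathcal{H}$.

Now fix a word for $\beta\in\Br_{n}$, and let $C=F(\beta)$. Repeating the word $k$ times gives $F(\beta^{k})=C^{\otimes_{R}k}$. So $H_{0}(\beta^{k})$ is the cohomology of the bounded complex
\[
Z_{k}(C)=\bigoplus_{i_{1},\dots,i_{k}}\langle C^{i_{1}},\dots,C^{i_{k}}\rangle,
\]
which is a quotient of the complex $C^{\otimes_{\Q}k}$. On the latter we have the usual cyclic permutation of the factors,
\[
\rho(c_{1}\otimes\dots\otimes c_{k})=(-1)^{i_{k}(i_{1}+\dots+i_{k-1})}\,c_{k}\otimes c_{1}\otimes\dots\otimes c_{k-1},\qquad c_{j}\in C^{i_{j}}.
\]
It is a chain map, and it preserves the relations defining $Z_{k}(C)$. Hence it acts on $Z_{k}(C)$ and on $H_{0}(\beta^{k})$.

\begin{defn}
Let $H_{0}^{m}(\beta^{k})$ be the part of $H_{0}(\beta^{k})$ in cohomological degree $m$. The \emph{Lefschetz series} of the deck transformation is
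\[
\Lambda_{k}(\beta)=\sum_{m}(-1)^{m}\operatorname{tr}_{q}\bigl(\rho\text{ on }H_{0}^{m}(\beta^{k})\bigr).
\]
\end{defn}

The next proposition expresses this series through the class of the quotient braid.

\begin{prop}\label{prop:lefschetz}
We have $\Lambda_{k}(\beta)=t_{k}([F(\beta)])$.
\end{prop}

\begin{proof}
In each internal degree, $Z_{k}(C)$ is a finite-dimensional complex. By the Hopf trace formula, we may compute $\Lambda_{k}(\beta)$ on the chain level. The map $\rho$ permutes the summands of $Z_{k}(C)$, and fixes only those with $i_{1}=\dots=i_{k}$.

The summand $Z_{k}(C^{i})$ lies in cohomological degree $ki$. On it, $\rho$ is the unsigned rotation multiplied by $(-1)^{i^{2}(k-1)}=(-1)^{i(k-1)}$. Its contribution is therefore
\[
(-1)^{ki+i(k-1)}\,t_{k}(C^{i})=(-1)^{i}\,t_{k}(C^{i}).
\]
Summing over $i$ proves the claim.
\end{proof}

\section{Localization at a root of unity}

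We first compute $t_{k}$ on the bimodules $B_{\mu}$. The ring $R$ is a free graded module of rank $|S_{\mu}|$ over $R^{S_{\mu}}$. Choose a homogeneous basis $\{v_{a}\}$, and put $P_{\mu}(q)=\sum_{a}q^{\deg v_{a}}$. Then
\begin{equation}\label{eq:hilb}
P_{\mu}(1)=|S_{\mu}|,\qquad\Hilb(R^{S_{\mu}})=\prod_{i=1}^{r}\prod_{j=1}^{\mu_{i}}\frac{1}{1-q^{j}}.
\end{equation}

\begin{lem}\label{lem:young}
We have $t_{k}(X_{\mu})=P_{\mu}(q^{k})\cdot\Hilb(R^{S_{\mu}})$.
\end{lem}

\begin{proof}
Write $A=R^{S_{\mu}}$. There are mutually inverse maps between $Z_{k}(R\otimes_{A}R)$ and the $k$-fold tensor product $R\otimes_{A}\dots\otimes_{A}R$, given by
\begin{align*}
(a_{1}\otimes b_{1})\otimes\dots\otimes(a_{k}\otimes b_{k}) & \longmapsto b_{k}a_{1}\otimes b_{1}a_{2}\otimes\dots\otimes b_{k-1}a_{k},\\
r_{1}\otimes\dots\otimes r_{k} & \longmapsto(r_{1}\otimes1)\otimes\dots\otimes(r_{k}\otimes1).
\end{align*}
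They identify $\rho$ with the cyclic permutation of the $k$ factors, which is $A$-linear.

Choose a homogeneous $\Q$-basis $\{u\}$ of $A$. The elements $u\cdot(v_{a_{1}}\otimes\dots\otimes v_{a_{k}})$ form a $\Q$-basis of the tensor product, and $\rho$ permutes this basis. Such an element is fixed exactly when $a_{1}=\dots=a_{k}$, and its degree is then $\deg u+k\deg v_{a_{1}}$. Counting the fixed elements by degree gives the formula.
\end{proof}

These values control all the others, once we allow denominators which do not vanish at $q=1$. Let $[\mathcal{H},\mathcal{H}]$ be the additive span of the elements $hh'-h'h$. It is a $\Z[q^{\pm1}]$-submodule of $\mathcal{H}$.

\begin{lem}\label{lem:span}
For each $h\in\mathcal{H}$, there exist $f,a_{\mu}\in\Z[q^{\pm1}]$, where $\mu$ runs over the partitions of $n$, such that $f(1)\neq0$ and
\[
f\cdot h-\sum_{\mu}a_{\mu}X_{\mu}\in[\mathcal{H},\mathcal{H}].
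\]
\end{lem}

\begin{proof}
Let $\mathcal{O}$ be the localization of $\Z[q^{\pm1}]$ at the prime ideal $(q-1)$. It is a local ring with residue field $\Q$. The $\mathcal{O}$-module $N=(\mathcal{H}/[\mathcal{H},\mathcal{H}])\otimes\mathcal{O}$ is finitely generated. Its reduction modulo $q-1$ is $\Q[S_{n}]$ modulo commutators, which has a basis indexed by cycle types.

The cycle type of an element of $S_{\mu}$ refines $\mu$, and the type $\mu$ itself occurs. So the elements $\bar{X}_{\mu}$ are related to this basis by a triangular matrix with nonzero diagonal entries. By Nakayama's lemma, the $X_{\mu}$ generate $N$. Clearing denominators finishes the proof.
\end{proof}

We can now prove the localization formula.

\begin{thm}\label{thm:localization}
Let $\beta\in\Br_{n}$, and let $n_{1},\dots,n_{\ell}$ be the lengths of the cycles of $\pi(\beta)$. Suppose that $k>n$, and let $\zeta$ be a primitive $k$th root of unity. Then $\Lambda_{k}(\beta)$ is the Laurent expansion of a rational function of $q$ which is regular at $\zeta$, and its value there is
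\[
(-1)^{e(\beta)}\prod_{i=1}^{\ell}\frac{1}{1-\zeta^{n_{i}}}.
\]
\end{thm}

\begin{proof}
For $w\in S_{n}$, the graded trace of $w$ on $R$ is the rational function $\prod_{c}(1-q^{|c|})^{-1}$, where $c$ runs over the cycles of $w$. It is regular at $\zeta$, because $|c|\le n<k$. Let $\varphi(w)$ be its value at $\zeta$, and extend $\varphi$ linearly to $\Z[S_{n}]$. As $\varphi$ is a class function, it vanishes on commutators.

Averaging over $S_{\mu}$ is a projection of $R$ onto $R^{S_{\mu}}$. Taking graded traces and evaluating at $\zeta$ gives
\[
\varphi(\bar{X}_{\mu})=|S_{\mu}|\cdot\Hilb(R^{S_{\mu}})(\zeta).
\]
By Lemma \ref{lem:young} and (\ref{eq:hilb}), the series $t_{k}(X_{\mu})$ is a rational function which is regular at $\zeta$. Since $\zeta^{k}=1$ and $P_{\mu}(1)=|S_{\mu}|$, we obtain
\begin{equation}\label{eq:agree}
t_{k}(X_{\mu})(\zeta)=\varphi(\bar{X}_{\mu}).
\end{equation}

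Apply Lemma \ref{lem:span} to $h=[F(\beta)]$. By (\ref{eq:semilinear}),
\[
f(q^{k})\,t_{k}(h)=\sum_{\mu}a_{\mu}(q^{k})\,t_{k}(X_{\mu}).
\]
At $q=\zeta$, the factor $f(q^{k})$ takes the nonzero value $f(1)$. So $t_{k}(h)$ is a rational function which is regular at $\zeta$, and (\ref{eq:agree}) gives
\[
f(1)\,t_{k}(h)(\zeta)=\sum_{\mu}a_{\mu}(1)\,\varphi(\bar{X}_{\mu})=f(1)\,\varphi(\bar{h}).
\]
The last equality comes from setting $q=1$ in Lemma \ref{lem:span} and applying $\varphi$. Finally, $t_{k}(h)=\Lambda_{k}(\beta)$ by Proposition \ref{prop:lefschetz}, and $\bar{h}=(-1)^{e(\beta)}\pi(\beta)$ by (\ref{eq:perm}).
\end{proof}

\begin{example*}
Take $n=3$ and $\beta=\sigma_{1}^{-1}\sigma_{2}^{-1}$. With $b_{i}=1+T_{i}$, we have $[F(\beta)]=(1-b_{1})(1-b_{2})$. The relations $b_{1}^{2}=(1+q)b_{1}$ and $b_{1}b_{2}b_{1}=X_{(3)}+qb_{1}$ give
\[
(1+q^{k})\,t_{k}(b_{1}b_{2})=t_{k}(X_{(3)})+q^{k}\,t_{k}(b_{1}).
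\]
Using Lemma \ref{lem:young}, we find
\[
\Lambda_{k}(\beta)=\frac{(q^{k}-q)(q^{k}-q^{2})}{(1-q)(1-q^{2})(1-q^{3})}.
\]
For $k>3$, the value at $\zeta$ is $(1-\zeta^{3})^{-1}$, as predicted. The series vanishes exactly for $k=1,2$. These are the two exponents for which $\beta^{k}$ is not maximal: the closures are the unknot and the left-handed trefoil.
\end{example*}

\begin{rem*}
When $k$ is a prime, the trace of $\rho$ on a finite-dimensional rational vector space is congruent modulo $k$ to its dimension. Then $\Lambda_{k}(\beta)$ is congruent to the graded Euler characteristic of $H_{0}(\beta^{k})$, which is an extreme coefficient of the HOMFLY polynomial up to normalization. In this way we recover a congruence of the kind studied in \cite{Przytycki,Traczyk,Yokota}. For general $k$ there is no such comparison, and the argument needs the homology group itself.
\end{rem*}

\section{Nonvanishing and its consequences}

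The value in Theorem \ref{thm:localization} is nonzero, whatever the braid may be. This gives the following.

\begin{thm}\label{thm:nonvanishing}
If $\beta\in\Br_{n}$ and $k>n$, then $H_{0}(\beta^{k})\neq0$, and $\beta^{k}$ is maximal.
\end{thm}

\begin{proof}
If $H_{0}(\beta^{k})$ were zero, then $\Lambda_{k}(\beta)$ would be zero, contrary to Theorem \ref{thm:localization}. Maximality follows from Proposition \ref{prop:mfw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cycles of $\pi(\beta)$ partition $\beta$ into sub-braids $\beta_{i}\in\Br_{n_{i}}$, and $n_{i}\le k$ by hypothesis. The same sets of strands partition $\beta^{k}$ into the sub-braids $\beta_{i}^{k}$.

If $k>n_{i}$, then $\beta_{i}^{k}$ is maximal by Theorem \ref{thm:nonvanishing}. If $k=n_{i}$, then $\beta_{i}^{k}$ is a pure braid, because $\pi(\beta_{i})$ is an $n_{i}$-cycle. So it is partitioned into one-strand braids. The one-strand braid has $H_{0}=\Q[x]\neq0$, so it is maximal, and then so is $\beta_{i}^{k}$ by Lemma \ref{lem:sub}.

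Another application of Lemma \ref{lem:sub} shows that $\beta^{k}$ is maximal. Hence the maximal self-linking number of $L$ is $\slk(\beta^{k})=k\,e(\beta)-n$. The braid $\beta^{*}$ has the same permutation as $\beta$, so $(\beta^{k})^{*}=(\beta^{*})^{k}$ is maximal too. By Lemma \ref{lem:mirror}, the braid index of $L$ is $n$.
\end{proof}

\begin{cor}
Let $\beta\in\Br_{n}$ and $k\ge n$. The transverse closure of $\beta^{k}$ is not a stabilization of another transverse link. If $e(\beta)\neq0$, then it is not isotopic to its mirror image as an oriented link.
\end{cor}

\begin{proof}
A transverse link of maximal self-linking number is not a stabilization. The maximal self-linking numbers of the link and of its mirror image are $k\,e(\beta)-n$ and $-k\,e(\beta)-n$, which differ when $e(\beta)\neq0$.
\end{proof}

We now turn to crossing numbers. The passage from the braid index and the genus to the crossing number is standard; see for instance \cite{Diao}.

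\begin{proof}[Proof of Theorem \ref{thm:crossing}]
Let $\chi(L)$ be the largest Euler characteristic of a Seifert surface for $L$. Consider a diagram of $L$ with $m$ crossings and $s$ Seifert circles. Seifert's algorithm gives $s-m\le\chi(L)$. Yamada \cite{Yamada} proved that $s$ is at least the braid index, which is $n$ by Theorem \ref{thm:main}. Therefore
\begin{equation}\label{eq:crossing}
m\ge n-\chi(L).
\end{equation}

For (1), the $k$th power of a homogeneous word is homogeneous. Stallings \cite{Stallings} proved that the Seifert surface of such a closed braid diagram is a fiber surface, so it realizes $\chi(L)$. Hence $\chi(L)=n-kc$, and (\ref{eq:crossing}) gives $m\ge kc$. The closed braid diagram has exactly $kc$ crossings.

For (2), we may assume $n\ge2$, so that $k\ge2$. Edmonds \cite{Edmonds} proved that a periodic knot has a Seifert surface $S$ of minimal genus which is invariant under the rotation. This surface meets the axis transversely in $p$ points, and $p\ge n$ because $L$ links the axis $n$ times. The quotient of $S$ is connected and has nonempty boundary, so its Euler characteristic is at most $1$. The Riemann--Hurwitz formula gives
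\[
\chi(L)=\chi(S)\le k-(k-1)p\le k-(k-1)n.
\]
By (\ref{eq:crossing}), we get $m\ge k(n-1)$. The closure of $(\sigma_{1}\cdots\sigma_{n-1})^{k}$ attains this bound.
\end{proof}

\begin{example*}
The closure of $(\sigma_{1}\sigma_{2}\sigma_{3}^{-1}\sigma_{4}^{-1})^{6}$ is a knot of braid index $5$ and crossing number $24$. This braid word is neither positive nor alternating, and every prime power dividing its exponent is smaller than the number of strands.
\end{example*}

\section{Conclusion}

For $k>n$, the deck transformation has nonzero trace on the extreme homology of the $k$th power of every $n$-strand braid. Together with the treatment of sub-braids, this shows that all powers with $k\ge n$ realize the braid index. For $k<n$, the rational functions in Lemma \ref{lem:young} can have poles at $\zeta$, and the extreme homology can vanish. The torus links suggest what the general statement might be.

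\subsection*{Question.}
Does the closure of $\beta^{k}$ have braid index at least $\min(n,k)$, for every $\beta\in\Br_{n}$ and every $k\ge1$?\\

Our proof shows that a homology group is nonzero, and for composite $k$ it does not show that its Euler characteristic is nonzero.

\subsection*{Question.}
Is the Morton--Franks--Williams inequality for the HOMFLY polynomial sharp for $\beta^{k}$ whenever $k\ge n$?\\

Finally, we have treated only those periodic links which are braided about their axis of symmetry. One may hope for a converse to Theorem \ref{thm:main}.

\subsection*{Question.}
Suppose that a knot has a period which is larger than its braid index. Must it be a closed braid about the axis of that period?

\begin{thebibliography}{99}

\bibitem{Bennequin} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem{BPY} M. Borodzik, W. Politarczyk and R. Yozgyur, \emph{Khovanov--Rozansky $\mathfrak{sl}_{N}$-homology for periodic links}, preprint.

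\bibitem{Diao} Y. Diao, \emph{The additivity of crossing numbers}, J. Knot Theory Ramifications 13 (2004), 857--866.

\bibitem{Edmonds} A. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. 18 (1984), 109--113.

\bibitem{FH} P. Feller and D. Hubbard, \emph{Braids with as many full twists as strands realize the braid index}, J. Topol. 12 (2019), 1069--1092.

\bibitem{FW} J. Franks and R. F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987), 97--108.

\bibitem{HLS} K. Hendricks, R. Lipshitz and S. Sarkar, \emph{A flexible construction of equivariant Floer homology and applications}, J. Topol. 9 (2016), 1153--1236.

\bibitem{Kang} S. Kang, \emph{A transverse link invariant from $\mathbb{Z}_{2}$-equivariant Heegaard Floer cohomology}, arXiv:1802.00351.

\bibitem{Kh} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18 (2007), 869--885.

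\bibitem{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. 12 (2008), 1387--1425.

\bibitem{LT} R. Lipshitz and D. Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, J. Eur. Math. Soc. 18 (2016), 281--325.

\bibitem{Malyutin} A. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005), 791--813.

\bibitem{Morton} H. R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.

\bibitem{Murasugi} K. Murasugi, \emph{On the braid index of alternating links}, Trans. Amer. Math. Soc. 326 (1991), 237--260.

\bibitem{Politarczyk} W. Politarczyk, \emph{Equivariant Khovanov homology of periodic links}, Michigan Math. J. 68 (2019), 859--889.

\bibitem{Przytycki} J. H. Przytycki, \emph{On Murasugi's and Traczyk's criteria for periodic links}, Math. Ann. 283 (1989), 465--478.

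\bibitem{RSW} V. Reiner, D. Stanton and D. White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A 108 (2004), 17--50.

\bibitem{Rouquier} R. Rouquier, \emph{Khovanov--Rozansky homology and 2-braid groups}, in Categorification in geometry, topology, and physics, Contemp. Math. 684, Amer. Math. Soc., 2017.

\bibitem{Soergel} W. Soergel, \emph{The combinatorics of Harish-Chandra bimodules}, J. Reine Angew. Math. 429 (1992), 49--74.

\bibitem{Stallings} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 55--60.

\bibitem{SZ} M. Stoffregen and M. Zhang, \emph{Localization in Khovanov homology}, Geom. Topol. 28 (2024), 1501--1585.

\bibitem{Traczyk} P. Traczyk, \emph{Periodic knots and the skein polynomial}, Invent. Math. 106 (1991), 73--84.

\bibitem{Yamada} S. Yamada, \emph{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. 89 (1987), 347--356.

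\bibitem{Yokota} Y. Yokota, \emph{The skein polynomial of periodic knots}, Math. Ann. 291 (1991), 281--291.

\end{thebibliography}

\end{document}
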